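\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The mixing threshold of a transitive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act transitively on $\Omega$, with point stabilizer $H$. Gill's convolution bound applies to subsets of $G$ larger than $|G|/d_H$, where $d_H$ is the least degree of a non-trivial constituent of the permutation representation. We lower this threshold to $|G|/e_H$, where $e_H$ is the least index of a subgroup whose derived subgroup is intransitive. The number $e_H$ is at least $d_H$, can be of order $d_H^2$, and is best possible for every action. We obtain uniform expansion for all sets larger than $|G|/e_H$, and a power saving above $|G|/e_H^{1-\delta}$. We also show that $e_H$ is polynomially bounded in terms of $d_H$.
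\end{abstract}

\maketitle

Gowers \cite{Go} discovered that large subsets of a finite group multiply like random sets when the group has no non-trivial representation of small degree. Babai, Nikolov and Pyber \cite{BNP} expressed this as a bound on convolutions, and Gill \cite{Gi} extended their bound to group actions.

Let $G$ be a finite group acting transitively on a set $\Omega$ with $|\Omega|\ge2$. Let $H$ be a point stabilizer, and let $d_H$ be the least degree of a non-trivial irreducible constituent of $1_H^G$. For functions $X$ on $G$ and $Y$ on $\Omega$, put $(X*Y)(\omega)=\sum_gX(g)Y(g^{-1}\omega)$. Write $\|\cdot\|$ for the $\ell^2$-norm, and $U_G,U_\Omega$ for the uniform distributions.

\begin{thm}[Gill]\label{t:gill}
For probability distributions $X$ on $G$ and $Y$ on $\Omega$,
\[\|X*Y-U_\Omega\|\le\sqrt{|G|/d_H}\,\|X-U_G\|\,\|Y-U_\Omega\|.\]
\end{thm}

Gill deduced that $|S(\Gamma)|>\frac12\min\{|\Omega|,k|\Gamma|\}$ for non-empty $\Gamma\subseteq\Omega$ whenever $S\subseteq G$ has size at least $k|G|/d_H$. Sets much smaller than $|G|/d_H$ are out of reach of the theorem. Its constant is correct up to a bounded factor, as one sees by taking $X-U_G$ proportional to a matrix coefficient, so an inequality for smaller sets must have a different shape. In this paper we prove two such inequalities. They determine, for every transitive action, the size at which mixing begins.

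\section{Main results}

Let $L^2_0(\Omega)$ be the $G$-module of complex functions on $\Omega$ with sum $0$. Define
\[e_H=\min\{|G:K| \,:\, K\le G \text{ and } [K,K]\text{ is intransitive on }\Omega\}.\]
Equivalently, $e_H$ is the least index of a subgroup with a common eigenvector in $L^2_0(\Omega)$. The translates of such a vector span a module of dimension at most $e_H$, so $d_H\le e_H$.

For the regular action of a perfect group, $e_H$ is the least index of a proper subgroup. For the regular action of $\Sp_{2m}(q)$, with $q$ odd and $m\ge3$, we thus have $d_H=(q^m-1)/2$ and $e_H=(q^{2m}-1)/(q-1)$.

Our first convolution theorem locates the threshold exactly.

\begin{thm}\label{t:exact}
There is an absolute constant $\epsilon>0$ such that the following holds for every transitive action. If $u,v\in L^2_0(\Omega)$ are unit vectors, then at most $|G|/e_H$ elements $g\in G$ satisfy $|\ip{gu,v}|>1-\epsilon$. Consequently, for all $X:G\to\mathbb C$ and $Y\in L^2_0(\Omega)$,
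\[\|X*Y\|\le\Big((1-\epsilon)\|X\|_1+\epsilon\sqrt{|G|/e_H}\,\|X\|\Big)\|Y\|.\]
In every action both bounds are attained, the second with $X,Y\neq0$.
\end{thm}

The second gives a power saving from just above the threshold.

\begin{thm}\label{t:power}
For every $\delta\in(0,1)$ there is $c_\delta>0$ such that, for every transitive action and all probability distributions $X$ on $G$ and $Y$ on $\Omega$,
\[\|X*Y-U_\Omega\|\le5\Big(\sqrt{|G|/e_H^{1-\delta}}\;\|X-U_G\|\Big)^{c_\delta}\,\|Y-U_\Omega\|.\]
\end{thm}

The gain over Theorem~\ref{t:gill} is in the range covered; for very large sets Gill's bound is still the stronger one. Our proofs use the classification of finite simple groups.

\subsection{General consequences}

\begin{thm}\label{t:growth}
Let $S\subseteq G$ and $\Gamma\subseteq\Omega$ be non-empty.
\begin{enumerate}
\item If $|S|\ge k|G|/e_H^{1-\delta}$, then $|S(\Gamma)|\ge\frac12\min\{|\Omega|,\,k^{c_\delta}|\Gamma|/25\}$.
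\item If $\ip{S^{-1}S}$ is transitive and $|\Gamma|\le|\Omega|/2$, then
\[|S(\Gamma)|\ge\Big(1+\frac{\epsilon}{8}\min\Big\{1,\frac{e_H|S|}{|G|}\Big\}\Big)|\Gamma|.\]
\item Conversely, in every action and for every $\alpha\in(0,1)$, there are non-empty $S,\Gamma$ with $|S|\ge\alpha|G|/e_H$, $|\Gamma|\le|\Omega|/2$ and $|S(\Gamma)|\le(1+3\alpha)|\Gamma|$.
\end{enumerate}
\end{thm}

Gill asked how a quasirandom action ought to be defined. Theorem~\ref{t:growth} shows that $e_H$ is the parameter which governs growth. The next result shows that it is polynomially equivalent to $d_H$. For regular actions this is due to Nikolov and Pyber \cite{NP}, with exponent $2$.

\begin{cor}\label{c:jordan}
There is an absolute constant $A$ with $d_H\le e_H\le(2d_H)^A$.
\end{cor}

\subsection{Consequences for expanders}
If $|S|>|G|/e_H$, then $\ip{S^{-1}S}$ is automatically transitive. Theorem~\ref{t:growth}(2) therefore gives the following. The corresponding consequence of Theorem~\ref{t:gill} in \cite{Gi} requires $|S|>2|G|/d_H$.

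\begin{cor}
If $|S|>|G|/e_H$, the Schreier graph of $S$ on $\Omega$ has vertex expansion at least $\epsilon/8$. In particular this holds for the Cayley graph of any subset of a finite perfect group that is larger than every proper subgroup.
\end{cor}

\subsection{Earlier work}
Results below density $1/d_H$ are known for special families. In simple groups of bounded rank they come from the product theorem \cite{BGT,PS} and the method of Bourgain and Gamburd \cite{BG}. Keevash and Lifshitz \cite{KL} treat alternating groups, and Evra, Kindler and Lifshitz \cite{EKL} treat special linear groups. We use all of these results. Sabatini \cite{Sa}, building on work of Golsefidy and Srinivas, reduces expansion to simple quotients in groups whose non-trivial representations all have degree at least $|G|^c$. Green \cite{Gr} used a reduction to the generalized Fitting subgroup to bound matrix coefficients in a different problem.

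\subsection{Structure of the paper}
We prove two facts about simple groups in \S\ref{s:simple}. In \S\S\ref{s:reduced}--\ref{s:large} we study linear groups in which Clifford theory gives no further reduction, and show that large matrix coefficients concentrate on cosets of proper subgroups. In \S\ref{s:conv} an induction yields Theorems~\ref{t:exact} and~\ref{t:power} and Corollary~\ref{c:jordan}. The induction may have unboundedly many steps, so it is arranged to lose no constant factor at any step. Theorem~\ref{t:growth} is proved in \S\ref{s:grow}.

\section{Simple groups}\label{s:simple}

The letter $c$ denotes a positive constant which may vary. Constants are absolute unless we say otherwise. For a perfect group $L$, let $P(L)$ be the least index of a proper subgroup and $d(L)$ the least degree of a non-trivial complex representation. Symmetric sets are assumed to contain $1$. We use the following standard facts.

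\begin{itemize}
\item[(F1)] If all irreducible constituents of a unitary representation have degree at least $D$, then $\E_g|\ip{gu,v}|^2\le\|u\|^2\|v\|^2/D$.
\item[(F2)] If $B$ has density $\alpha$ in a group, then $B^{-1}B$ has density at least $\alpha$ in every subgroup.
\item[(F3)] If a non-abelian simple group $T$ is a section of $S_m$, then $P(T)\le m$. (Take a point stabilizer in a minimal subgroup with quotient $T$.)
\item[(F4)] If $L$ is quasisimple with simple quotient $T$, then $P(L)=P(T)=O(d(L)^2)$ \cite{NP}. Also $|\Out(T)|=O(\log|T|)$, and $|\Out(T)|=O(d(L))$ by \cite{LaS}.
\item[(F5)] If $u,v$ are unit vectors and $|\ip{gu,v}|\ge1-\eta$ on $S$, then $|\ip{gu,u}|\ge1-4j^2\eta$ on $(S^{-1}S)^j$. (Use the triangle inequality modulo scalars.)
\item[(F6)] If $D$ is symmetric and $D^j\ne\ip D$, then $|D^j|\ge j|D|/3$. (Translate $D$ by every third point of a geodesic.)
\end{itemize}

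\subsection{Intransitive subgroups}

\begin{lem}\label{l:prim}
There is a constant $a_0$ such that a primitive permutation group with a non-abelian minimal normal subgroup $T^k$, $T$ simple, has an intransitive subgroup of index at most $a_0k^2\min\{P(T)^{a_0},|T|^{1-1/a_0}\}$.
\end{lem}

\begin{proof}
By the O'Nan--Scott theorem we can choose one or two simple factors whose normalizer acts on the set $\Delta$ of orbits of the remaining factors as a group $L$ of one of two kinds. Either $L$ is almost simple with transitive socle $T$, or $\Delta=T$ and $L\le(T\times T).\Out(T)$. The normalizer has index at most $k^2$, so we need only find an intransitive subgroup of $L$. We may assume that $|T|$ is large.

In the second kind, $L\cap(K\times K)$ is intransitive for any $K<T$, and has index at most $|\Out(T)||T:K|^2$. Take $K$ to be a Borel subgroup if $T$ has bounded Lie rank, and of index $P(T)$ otherwise.

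Now let $L$ be almost simple. If $T$ is alternating, no proper subgroup is $6$-transitive, so the stabilizer of six letters is intransitive on $\Delta$. If $T$ is classical of large dimension, no proper subgroup is transitive on totally singular $2$-spaces (all $2$-spaces in the linear case) \cite{LPS}. So the stabilizer of such a space is intransitive on $\Delta$. In both cases the index in $L$ is $P(T)^{O(1)}\le|T|^{1/2}$.

Finally let $T$ have bounded Lie rank, so that $|T|\le P(T)^{O(1)}$. If $|\Delta|\le|T|^{1/2}$, take a point stabilizer. Otherwise take a Sylow subgroup of $T$ in the defining characteristic; its order lies between $|T|^{1/3}$ and $|T|^{1/2}$.
\end{proof}

\subsection{Bounded generation}

\begin{prop}\label{p:gen}
For every $A\ge1$ there is $b$ with the following property. Let $T$ be a non-abelian finite simple group, and let $B\subseteq T$ and $\Sigma\subseteq\Aut(T)$ be symmetric. Suppose that $\ip\Sigma\ge\mathrm{Inn}(T)$ and
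\[|B|\ge\max\{|T|P(T)^{-A},|T|^{1/A}\}.\]
Then $T=\big(\bigcup_{\sigma\in\Sigma^b}\sigma B\big)^b$.
\end{prop}

\begin{proof}
In this proof constants depend on $A$, and we may assume that $|T|$ is large. Call a set \emph{short} if it lies in $(\bigcup_{\sigma\in\Sigma^b}\sigma B)^b$ for some bounded $b$.

\smallskip
\emph{Bounded rank.} Put $Y_i=\ip{\sigma B:\sigma\in\Sigma^i}$. The product theorem \cite{BGT,PS} says that a generating set $C$ of $T$ satisfies $C^3=T$ or $|C^3|\ge|C|^{1+c}$. So it suffices to show that $Y_i=T$ for some bounded $i$.

Let $W$ be a non-trivial irreducible $T$-module of bounded dimension over $\overline{\mathbb F}_p$, in the defining characteristic. Let $\pi$ be the conjugation representation on $\mathrm{End}(W)$. For $Y\le T$ define the subgroup
\[\widehat Y=\{t\in T:\pi(\alpha t)\in\mathrm{span}\,\pi(\alpha Y)\text{ for all }\alpha\in\Aut(T)\}.\]
This operation commutes with automorphisms. Twisting $W$ by an inner, diagonal or field automorphism gives a Galois conjugate of $W$, so only six values of $\alpha$ are needed. Their spans can increase only boundedly often, so $\widehat Y_j=\widehat Y_{j+1}$ for some bounded $j$. This group is $\Sigma$-invariant, and hence equals $T$.

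For $i\ge j$, every $Y_i$-invariant subspace of $\mathrm{End}(W)$ is therefore $T$-invariant. The span of a minimal normal subgroup $L_i$ of $Y_i$ is thus a $T$-invariant algebra, so it contains $T$, and $L_i$ is irreducible. Hence $L_i$ has trivial centralizer and is the only minimal normal subgroup of $Y_i$. It is a product of at most $\log_2\dim W$ isomorphic simple groups, which have bounded order or bounded Lie rank. Since $|T|^{1/A}\le|Y_i|\le|\Aut(L_i)|$, we get $P(L_i)\ge|T|^c$.

Choose a bounded $i\ge j$ with $|Y_{i+1}:Y_i|<|T|^c$. For each $\sigma\in\Sigma$ the subgroup $\sigma Y_i$ of $Y_{i+1}$ contains $L_{i+1}$. There $L_{i+1}$ is a product of minimal normal subgroups, so $\sigma L_i=L_{i+1}$. As $1\in\Sigma$, the group $L_i$ is $\Sigma$-invariant, and $Y_i=L_i=T$.

\smallskip
\emph{Large rank.} If $T=A_m$, put $M=m$ and $q=2$. Otherwise replace $T$ by the quasisimple classical group with natural module $\mathbb F_q^m$, replace $B$ by its preimage, and put $M=q^m$. Then $m$ is large and $B$ has density at least $M^{-A}$.

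We consider subspaces $W$ of bounded dimension in the natural module, with three conventions. For $A_m$ we use sets of letters, reading dimension as size and sum as union. For $\SL_m(q)$ we use direct sums of a subspace of the natural module and a subspace of its dual. For $\Sp_m(q)$ with $q$ even, we use the module of quadratic forms that polarize to a multiple of the symplectic form. In all cases $\Sigma$ permutes these subspaces. By Witt's lemma in the classical cases, the pointwise stabilizers satisfy
\begin{equation}\label{e:witt}|T:T_{(W)}|=M^{\dim W}q^{O(1)}.\end{equation}

Call $W$ \emph{good} if $T_{(W)}$ has a short subset of density $q^{-O(1)}$. If $B_i\subseteq T_{(W_i)}$, then $|B_1B_2|\ge|B_1||B_2|/|T_{(W_1+W_2)}|$. So, by \eqref{e:witt}, the intersection of two good subspaces is good. A non-zero $W$ is not $T$-invariant, since \eqref{e:witt} shows that $T_{(W)}$ is not normal. Hence $W\cap\sigma W\ne W$ for some $\sigma\in\Sigma$. If there is a good subspace, we conclude after boundedly many steps that $0$ is good. Now $d(T)\ge M^c$ \cite{LaS}, and a set of density greater than $d(T)^{-1/3}$ has cube $T$ \cite{NP}. Thus $T$ is short.

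It remains to find one good subspace. For $A_m$ we use \cite[Theorem 1.3]{KL}: if a symmetric set has density $\alpha\ge\exp(-c\sqrt m)$, its $16$th power contains a pointwise stabilizer of density at least $\alpha^{10}$.

For classical groups we use \cite[Theorem 1.2]{EKL}: if $C\subseteq\SL_l(q)$ has density $\alpha$, then $(CC^{-1})^2$ contains a conjugate of a block subgroup $\mathrm{diag}(I,\SL_{l_0}(q))$ of density at least $\alpha^{O(1)}$. When $\alpha\ge q^{-O(l)}$, this forces $l-l_0=O(1)$. This settles the case $T=\SL_m(q)$.

In the other cases, apply this theorem and (F2) to a subgroup $\SL_l(q)$, $l\ge m/2-1$, which preserves two totally singular subspaces in duality. (For $\Sp_m(q)$ with $q$ even, work inside $\Omega_m^+(q)$.) We obtain totally singular subspaces $U,U'$ in duality, of dimension $l_0=m/2-O(1)$, such that $\SL(U)$ is short. Let $Q^+,Q^-$ be the unipotent radicals of their stabilizers in the classical group on $U\oplus U'$. Then $Q^+$ is the additive group of alternating, skew-Hermitian or (for $q$ odd) symmetric matrices of size $l_0$, and $\SL(U)$ acts by $x\mapsto gx\bar g^{\mathsf T}$.

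At most $q^{l_0^2/5}$ matrices have rank at most $l_0/10$, so by (F2) some $x\in B^2\cap Q^+$ has larger rank. In a suitable basis
\[x=\begin{pmatrix}0&I_s\\ \pm I_s&0\end{pmatrix}\oplus x',\qquad s=\lfloor l_0/30\rfloor.\]
For $g=\left(\begin{smallmatrix}I&z\\0&I\end{smallmatrix}\right)\oplus I$ we have $gx\bar g^{\mathsf T}-x=(\bar z^{\mathsf T}\pm z)\oplus0$. This gives every element of $Q^+$ supported on the first $s\times s$ block. Signed permutation matrices move the block to any principal position, and boundedly many such blocks cover all entries. So $Q^+$ is short, and likewise $Q^-$.

The short set $Q^+\SL(U)Q^-$ has $|Q^+||\SL(U)||Q^-|$ elements, so it has density $q^{-O(1)}$ in $T_{(W)}$ for $W=(U\oplus U')^\perp$. (For $\Sp_m(q)$ with $q$ even, let $W$ be spanned by the chosen quadratic form and the squares of the linear forms vanishing on $U\oplus U'$.)
\end{proof}

\section{Reduced linear groups}\label{s:reduced}

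Let $G$ be a finite irreducible group of unitary operators on a space $\HH$ of dimension $d$. For real $n\ge1$, call $(G,n)$ \emph{admissible} if $\HH$ embeds in $L^2_0(\Omega)$ for some transitive action of $G$ with $e_H\ge n$. In that case $H$ fixes a non-zero vector of $\HH$.

A \emph{component} is a subnormal quasisimple subgroup. It centralizes every normal subgroup that does not contain it. Call $G$ \emph{reduced} if every abelian normal subgroup consists of scalars and no component fixes a non-zero vector.

In this section and the next, $G$ is reduced. We write $Z$ for its centre, $F$ for its Fitting subgroup, $E=E_1\cdots E_r$ for the product of its components, and $V=F/Z$.

\subsection{Normal structure}
The first two lemmas are standard.

\begin{lem}\label{l:fit}
\begin{enumerate}
\item $V$ is abelian, and the commutator form $V\times V\to Z$ is non-degenerate on every $G$-invariant subgroup. So $V$ is a direct product of irreducible symplectic modules $V_i$.
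\item $d\ge|V|^{1/2}\prod_i d(E_i)$.
\item $G/F$ acts faithfully on $V\times E/Z(E)$.
\item $G$ has $O(\log^2d)$ non-abelian composition factors.
\item A normal subgroup with a common eigenvector lies in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $F$ had class $j\ge3$, then $\gamma_{j-1}(F)$ would be abelian and non-central. So $V$ is abelian. An invariant isotropic subgroup of $V$ lifts to an abelian normal subgroup, which gives (1). An irreducible constituent of $FE$ is a tensor product of a representation of $F$ of degree $|V|^{1/2}$ with non-trivial representations of all the $E_i$, which gives (2).

An element acting trivially on $V\times E/Z(E)$ centralizes $E$. It induces an inner automorphism of $F$, because the form identifies $V$ with $\mathrm{Hom}(V,Z)$. Since $C_G(FE)=Z$, we get (3). Now (2), (3) and (F4) give $\log|G:FE|=O(\log^2d)$, and (4) follows. In (5) the derived subgroup is normal and fixes a non-zero vector, so it is trivial.
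\end{proof}

\begin{lem}\label{l:lin}
There is an increasing function $\beta(x)=x^{o(1)}$ with the following property. Let $\Lambda$ be a primitive irreducible linear group on a finite $\mathbb F_p$-space $U$. Let $A$ be a maximal abelian normal subgroup and $E(\Lambda)$ the product of the components. Then $C_\Lambda(A)$ and $AE(\Lambda)$ have index at most $\beta(|U|)$.
\end{lem}

\begin{proof}
Put $m=\dim U$. Normal subgroups act homogeneously, so $A$ spans a field and $\Lambda_0=C_\Lambda(A)$ has index at most $m$. Every abelian normal subgroup of $\Lambda$ inside $\Lambda_0$ lies in the cyclic group $A$. The preceding proof then shows that $|F(\Lambda_0):A|\le m^2$ and that there are at most $\log_2m$ components. It also embeds $\Lambda_0/F(\Lambda_0)E(\Lambda)$ in
\[\Aut(F(\Lambda_0)/A)\times\Out\big(E(\Lambda)/Z(E(\Lambda))\big).\]
Each simple factor has $O(\log^2|U|)$ outer automorphisms. So, for large $|U|$, both indices are at most $\exp(O((\log\log|U|)^2))$.
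\end{proof}

We decompose each $V_i$ into \emph{blocks} $U$, permuted transitively by $G$, so that the stabilizer of $U$ induces a primitive irreducible group $\Lambda$ on $U$. Here $|U|\ge3$, since otherwise $G$ would permute a basis of $V_i$.

\begin{lem}\label{l:chief}
If $X$ is an abelian chief factor of $G/F$, then $G$ has an orbit of size $O(d)$ on the non-trivial characters of $X$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:fit}, $X$ is $G$-isomorphic to a chief factor of a quotient $L\le\Lambda\wr S_k$ of $G$ of one of two kinds. In the first, $\Lambda=\Out(E_j/Z(E_j))$ and $d\ge d(E_j)^k$. In the second, $L$ is the group induced on some $V_i=U^k$, and $d\ge|U|^{k/2}$.

An abelian section of $S_k$ has order at most $3^{k/3}\le d$ \cite{KP}. So assume that $X=C_1/C_0$ with $C_1\le L\cap\Lambda^k$. Let $D_i$ consist of the elements of $C_1$ whose first $i$ coordinates are trivial. Take the least $i$ with $D_iC_0\ne C_1$, and put $Q=C_1/D_iC_0$. This is a non-trivial quotient of $X$. It is also a quotient of the $i$th projection $Y\le\Lambda$ of $D_{i-1}$.

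The stabilizer of $\{1,\dots,i\}$ acts on $Q$, so a character of $Q$ has $G$-orbit of size at most $2^k|\Lambda|$. This is $O(d)$ in the first kind, by (F4), and in the second kind when $|U|=4$.

If $|U|=3$, then $L\cap\Lambda^k$ is diagonal with entries $\pm1$. Its weight spaces are mutually orthogonal for the symplectic form, so each has dimension at least $2$. Hence $|X|\le2^{k/2}\le d$.

Suppose that $|U|\ge5$, and take $A$ as in Lemma~\ref{l:lin}. As $Y$ is subnormal in $\Lambda$, the group $Y\cap AE(\Lambda)$ is the product of $Y\cap A$ and some components. So the image $Q_0$ of $Y\cap A$ has index at most $\beta(|U|)$ in $Q$. The stabilizer $L^*$ of both $i$ and $\{1,\dots,i\}$ acts on $Q$ through conjugation in $\Lambda$. If $Q_0\ne Q$, take a non-trivial character of $Q/Q_0$. If $Q_0=Q$, take any non-trivial character of $Q$; it is fixed by the elements of $L^*$ that centralize $A$. Either way its $L^*$-orbit has size at most $\beta(|U|)$. Its $G$-orbit then has size at most $k2^k\beta(|U|)=O(|U|^{k/2})$.
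\end{proof}

\subsection{A large normal subgroup}
Put $\Theta(T)=|T|^{1/4}$ if $T$ is of Lie type, and $\Theta(A_m)=\exp\sqrt m$.

\begin{prop}\label{p:struct}
There are constants $a,C_*>1$ and $\delta_0\in(0,1/a)$ with the following property. Suppose that $(G,n)$ is admissible, $n\ge C_*d$, and $F$ is intransitive on $\Omega$. Then there are a perfect normal subgroup $N$ of $G$ and a non-abelian simple group $T$ such that:
\begin{enumerate}
\item $Y=N/(N\cap F)$ is a central extension of $T^k$, with $1\le k\le a$;
\item $n\le P(T)^a$ and $n\le|T|^{1-1/a}$;
\item $N$ lies in every subgroup of $G$ of index less than $P(T)$;
\item either $N\le E$, or $N$ centralizes $E$ and $V_0=(N\cap F)Z/Z$ is a faithful $Y$-module with no trivial composition factor;
\item the product $R_0$ of $Z$ and the components $E_i$ with $P(E_i)\le n^{\delta_0}$ satisfies $|R_0:Z|\le\Theta(T)^{1/2}$.
\end{enumerate}
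\end{prop}

\begin{proof}
We take $C_*$ large, so $n$ is large. Let $N_0\ge F$ be any intransitive normal subgroup, and let $M\ge HN_0$ be a maximal subgroup, with core $M_G$. Let $X$ be a minimal normal subgroup of $G/M_G$.

If $X$ is abelian, it is regular on $G/M$. Each non-trivial character of $X$ then determines a line in $L_0^2(G/M)\subseteq L^2_0(\Omega)$, preserved by the stabilizer of the character. Lemma~\ref{l:chief} gives $n=O(d)$, a contradiction. So $X=T^k$ is non-abelian, with $k=O(\log^2n)$, and Lemma~\ref{l:prim} gives (2).

Choose $N\trianglelefteq G$ minimal subject to $NM_G/M_G=X$. Every non-trivial quotient of $N$ by a $G$-normal subgroup maps onto $X$. So $N$ is perfect, and (F3) gives (3).

By (3), $N$ normalizes each of the at most $\log_2n$ components. It induces inner automorphisms on them, since outer automorphism groups of simple groups are soluble. Thus $N=[N,E]C_N(E)$, and by minimality $N\le E$ or $N\le C_G(E)$. In the first case $Y=X$.

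In the second case $Y$ is faithful on $V$. By (3) and Lemma~\ref{l:lin}, $N$ preserves each block $U$ and induces on it a subgroup of $AE(\Lambda)$. This subgroup is perfect and normal, so it is a product of components. Hence $Y/Z(Y)$ is a subdirect product, and so a direct product, of non-abelian simple groups. By minimality it equals $X$. Moreover $V=C_V(N)\times[V,N]$ and $[V,N]\le V_0$. The preimage of $V_0\cap C_V(N)$ lies in $NZ$, and the perfect group $N$ centralizes it by the three subgroups lemma. So it is abelian and equals $Z$. Thus $V_0=[V,N]$, which proves (4).

Now start with $N_0=F$, and replace $N_0$ by $N_0N$ repeatedly until $N_0$ is transitive. We claim that boundedly many simple factors arise in total. For those in $E$ this follows from (2), (F4) and Lemma~\ref{l:fit}(2). The others give a central product of quasisimple groups, acting faithfully and completely reducibly on $V$. An irreducible module on which $j$ of them act non-trivially has order at least $n^{j/a}$. Indeed, this is clear for $j=1$. For $j>1$, its restriction to $j-1$ of them is homogeneous of length at least $2$, since a finite field has no non-trivial perfect multiplicative subgroup. As $|V|\le n^2$, the claim follows. Increasing $a$, we have (1)--(4) for every $N$ that was used.

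It remains to choose one that satisfies (5). If some $T$ is alternating, choose it. Then (5) holds for $\delta_0\le1/(4a)$, because $|R_0:Z|\le(\lfloor n^{\delta_0}\rfloor!)^{\log_2n}$.

Otherwise choose $T$ of largest order. By Lemma~\ref{l:fit}(5), the kernel of $G$ on $G/HZ$ is $Z$. In this action $R_0/Z$ centralizes the transitive group $N_0/Z$, so it is isomorphic to a section of $N_0$. It is therefore a direct product of boundedly many groups $\prod_iT_i$, with the $T_i$ simple, each product being a section of a composition factor $T'$ of $N_0$ of Lie type.

Let $\rho$ be the rank of $T'$. Let $\rho_i$ be the rank of $T_i$, taken to be the degree for alternating groups and $1$ for sporadic groups. For at least two primes $\ell\in\{2,3,5\}$, the group $T_i$ has an elementary abelian $\ell$-section of rank at least $c\rho_i$. (Its order is divisible by $6$ or $10$, and it involves an alternating group of degree proportional to $\rho_i$.) For $\ell$ different from the characteristic, an $\ell$-subgroup of $T'$ is a quotient of a monomial group of degree $O(\rho)$, so it has $O(\rho)$ generators. Hence $\sum\rho_i=O(\rho)$, and
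\[\prod_i|T_i|\le\prod_iP(T_i)^{O(\rho_i)}\le P(T')^{O(a\delta_0\rho)}\le|T|^{O(a\delta_0)}.\]
This gives (5) for small $\delta_0$.
\end{proof}

\section{Large matrix coefficients}\label{s:large}

We keep the hypotheses and notation of Proposition~\ref{p:struct}, increasing $C_*$ where necessary. Let $R\ge R_0$ be the product of $Z$ and the components not contained in $N$. It is normal in $G$ and centralizes $N$. Call a subgroup \emph{deficient} if it contains $R$ but not $N$. Bars denote images in $G/R_0$; note that $N\cap R_0\le Z$.

\begin{lem}\label{l:cover}
Let $D\subseteq\bar G$ be symmetric, of density at least $n^{-1-1/a}$, and suppose that $\ip D\bar R\ge\bar N$. Then $D^{O(1)}\supseteq\bar N$.
\end{lem}

\begin{proof}
The group $\ip D$ induces all inner automorphisms of $\bar N$. By Schreier's lemma, its stabilizer of a factor $T$ of $T^k$ is generated by elements of $D^{2k}$. By (F2), the image of $D^2\cap\bar N$ has density at least $n^{-1-1/a}$ in this factor. So Proposition~\ref{p:gen} applies with $A=2a^2$, and $D^{O(1)}\cap\bar N$ maps onto $T^k$. Every element of a quasisimple group is a product of two commutators \cite{LOST}. Hence $B=D^b\cap\bar N$ maps onto $Y$ for some bounded $b$. If $N\le E$, we are done.

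Otherwise let $U_j\le V_0$ be generated by the set $O_j\subseteq D^{j+2b}$ of $N$-conjugates of elements of $D^j\cap V_0$. Each composition factor of $V_0$ has order at least $n^{1/a}$, and $|V_0|\le n^2$. So $U_j=U_{j+2}$ for some bounded $j\ge3b+2$, and then $D$ normalizes $U_j$. A product of two elements of $B$, or a $D$-conjugate of one, differs from an element of $B$ by an element of $D^j\cap V_0$. So $BU_j$ is a subgroup normalized by $D$, and hence by $\bar N$. The quotient $\bar N/BU_j$ is abelian and perfect, so $BU_j=\bar N$.

We finish with the affine conjugating trick \cite[Lemma 1.8]{EMPS}. It says that if an $s$-generated group $Y$ with $d(Y)\ge K^{21}$ acts on an abelian group $U$, and $O$ is an invariant symmetric generating set with $|O^3|\le K|O|$, then $O^{7s}\supseteq[U,Y]$. Here $s\le2k$ and $d(Y)\ge n^c$. Since $|U_j|\le n^2$, some bounded power of $O_j$ satisfies the tripling hypothesis. Thus $U_j=[U_j,Y]\subseteq D^{O(1)}$.
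\end{proof}

The next lemma shows that $R_0$ is too small to undo the effect of $N$.

\begin{lem}\label{l:avg}
For unit vectors $u,v\in\HH$ we have $\E_{x\in N}\max_{r\in R_0}|\ip{xru,v}|\le n^{-c}$.
\end{lem}

\begin{proof}
Call $x\in N$ \emph{typical} if its image in the first factor $T$ has at least $|T|^{1/4}$ conjugates and, when $T=A_m$, at most $\sqrt m$ fixed points. Since $T$ has at most $|T|^{1/2}$ classes \cite{FG}, the atypical elements have density at most $1/\Theta(T)$. We claim that
\begin{equation}\label{e:char}|\chi(x)|\le n^{-c}\chi(1)\end{equation}
for all typical $x$ and all irreducible constituents $\chi$ of $\HH|_N$.

If $N\le E$, it suffices to treat the tensor factor $\psi$ of $\chi$ belonging to the first component $L$. We have $n^c\le\psi(1)\le n$. In Lie type use the bound $|\psi(x)|\le\psi(1)^{1-c\log|x^L|/\log|L|}$ of \cite[Theorem A]{LT}. If $T=A_m$, then $\psi(1)\le m^a$, so $\psi$ is the restriction of a character of $S_m$. For elements with at most $\sqrt m$ fixed points, \cite[Theorem 1.3]{LSh} gives $|\psi(x)|\le\psi(1)^{3/4+o(1)}$.

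Otherwise $\chi$ restricts on $N\cap F$ to a multiple of an irreducible character of degree $|V_0|^{1/2}$, and $x$ preserves the resulting tensor decomposition. So the mean of $|\chi|^2$ on $x(N\cap F)$ is at most $\chi(1)^2/|V_0|$. Modulo scalars, this coset contains at least $|[V_0,x]|$ conjugates of $x$. Hence $|\chi(x)|^2\le\chi(1)^2/|[V_0,x]|$.

By \cite{LiS}, a class of $T$ of size at least $|T|^{1/4}$ has a bounded power equal to $T$. As $T$ is $2$-generated, boundedly many conjugates of $x$ generate a subgroup $Y_*\le Y$ with quotient $T$. The kernel of $Y_*$ on $[V_0,Y_*]$ is abelian. So (F3) gives $P(T)\le|[V_0,Y_*]|\le|[V_0,x]|^{O(1)}$, which proves \eqref{e:char}.

For each $x\in N$ choose $r(x)$ in a fixed transversal of $Z$ in $R_0$, and a phase $\zeta(x)$, so that $\zeta(x)\ip{xr(x)u,v}$ equals the maximum. It suffices to bound the norm of $w=\E_x\zeta(x)xr(x)u$. Let $B_r=\{x:r(x)=r\}$ have density $p_r$, and for $p_r>0$ put $\Pi_r=\E_{x\in B_r}\zeta(x)x$. Then $w=\sum_rp_r\Pi_rru$. Since $R_0$ centralizes $N$, pairing the two expressions for $w$ gives
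\[\|w\|^2\le\sum_rp_r\,\E_{y\in N}\|\Pi_r^*yu\|.\]
Let $u_\chi$ be the isotypic parts of $u$. By Schur's lemma and \eqref{e:char},
\[\E_y\|\Pi_r^*yu\|^2\le\sum_\chi\|u_\chi\|^2\,\E_{x,x'\in B_r}\frac{|\chi(xx'^{-1})|}{\chi(1)}\le n^{-c}+\frac1{p_r\Theta(T)}.\]
By Cauchy--Schwarz, $\|w\|^4\le n^{-c}+|R_0:Z|/\Theta(T)$. Now apply Proposition~\ref{p:struct}(5).
\end{proof}

\begin{prop}\label{p:cosets}
Let $u,v\in\HH$ be unit vectors and $S=\{g:|\ip{gu,v}|>t\}$.
\begin{enumerate}
\item There is a constant $\theta_0\in(0,1/10)$ such that, if $t=1-2\theta_0$ and $SR_0$ has density greater than $1/n$, then $SR_0$ lies in a left coset of a deficient subgroup.
\item For every $\eta>0$ there is $p$ such that, if $n^{-1/p}\le t\le1/2$, then $SR_0$ is covered by at most $n^\eta$ left cosets of deficient subgroups and a set of density at most $1/n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $D=S^{-1}S$. If $\ip DR$ is not deficient, then Lemma~\ref{l:cover} gives $N\subseteq D^{O(1)}R_0$. For small $\theta_0$, (F5) then makes the maximum in Lemma~\ref{l:avg}, with $v=u$, at least $1/2$ for every $x$. This is a contradiction.

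(2) We show that any $A\subseteq\bar S$ of density greater than $1/n$ in $\bar G$ has a proportion at least $n^{-\eta/2}$ in the image of one such coset. Removing cosets greedily then proves the result, since $n\ge2^p$ is large. Suppose that $A$ is a counterexample. We follow the flattening method of \cite{BG}.

Fix an integer $J$, large in terms of $\eta$, and put $\kappa=n^{1/J}$. Let $t_0=t$ and $t_{j+1}=t_j^2/2$. For large $p$ we have $t_1\cdots t_{J+1}\ge1/\kappa$. Let $\nu_0$ be uniform on a set of representatives for $A$ in $S$. Let $\nu_{j+1}$ be the law of $x^{-1}y$, for independent $x,y\sim\nu_j$, conditioned on $|\ip{x^{-1}yu,u}|\ge t_{j+1}$.

The vectors $xu$ all have inner product of modulus at least $t_j$ with one unit vector, so $\E|\ip{yu,xu}|\ge t_j^2$. The conditioning event thus has probability at least $t_{j+1}$. Consequently, for $1\le j\le J+1$, the measure $\nu_j$ is symmetric and gives mass at most $\kappa n^{-\eta/2}$ to each left coset of a deficient subgroup.

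Also $\|\bar\nu_1\|^2\le\kappa^2n/|\bar G|$, whereas every $\|\bar\nu_j\|^2$ is at least $1/|\bar G|$. So there is a least $j\in[1,J]$ with $\|\bar\nu_{j+1}\|\ge\|\bar\nu_j\|/\kappa$. The measure $\nu=\bar\nu_j$ satisfies
\[\|\nu*\nu\|\ge\kappa^{-2}\|\nu\|,\qquad\|\nu\|^2\le\kappa^2n/|\bar G|.\]
By the first inequality, the weighted Balog--Szemer\'edi--Gowers lemma \cite[Lemma 1.4.1]{Ta} gives a $\kappa^{O(1)}$-approximate subgroup $B$ of $\bar G$ and an element $g$ with $|B|=\kappa^{O(1)}\|\nu\|^{-2}$ and $\nu(gB)\ge\kappa^{-O(1)}$.

For large $J$ it follows that $\ip B\bar R\ge\bar N$ and that $B$ has density at least $n^{-1-1/a}$. By Lemma~\ref{l:cover}, $|B\bar N|\le\kappa^{O(1)}|B|$. By Cauchy--Schwarz, $gB$ contains at least $\kappa^{-O(1)}|B|$ points of the support of $\nu$. This support therefore has density at least $\kappa^{-O(1)}$ in some coset of $\bar N$. Each of its points has a representative $x$ with $|\ip{xu,u}|\ge1/\kappa$. For large $J$ this contradicts Lemma~\ref{l:avg}.
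\end{proof}

\section{The convolution theorems}\label{s:conv}

We no longer assume that $G$ is reduced. We shall write a matrix coefficient $f(g)=\ip{gu,v}$ as a uniformly small function plus a function of small mean square.

\subsection{The induction}
Let $(G,n)$ be admissible, and let $K\le G$ have index $m<n$. Then $K$ is transitive, and no subgroup of index less than $n/m$ in $K$ has an eigenvector in $L^2_0(\Omega)$. Let $J$ be the kernel of $K$ on an irreducible $K$-submodule of $\HH$. The action on the $J$-orbits in $\Omega$ shows that $(K/J,n/m)$ is admissible.

Call $h:G\to\mathbb C$ \emph{adapted} if $h(gz)=\lambda h(g)$ for every scalar $z=\lambda I\in G$, and $h$ sums to zero on each left coset of each component that fixes no non-zero vector. Matrix coefficients are adapted.

\begin{prop}\label{p:ind}
Choose parameters in either of the following ways:
\begin{itemize}
\item[(A)] $\delta=0$, $\theta=\theta_0$, $t=1-2\theta_0$, and $C$ a large absolute constant;
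\item[(B)] $0<\delta<1$, $0<\theta=t\le1/2$, and $C=t^{-p}$ with $p$ large in terms of $\delta$.
\end{itemize}
Put $\gamma=\delta_0/10$ and $\tau(n)=t+\theta(1-n^{-\gamma})$. If $(G,n)$ is admissible and $u,v\in\HH$, then there is an adapted $h$ with
\[\|f-h\|_\infty\le\tau(n)\|u\|\|v\|,\qquad\E|h|^2\le Cn^{\delta-1}\|u\|^2\|v\|^2.\]
\end{prop}

Both estimates pass to orthogonal sums of representations by adding the functions $h$, because $\sum\|u_i\|\|v_i\|\le\|u\|\|v\|$.

\begin{proof}
We use induction on $|G|$, and take $u,v$ to be unit vectors. If $d\ge n/C$, take $h=f$. So assume that $n>Cd$. Then $n$ is large, and in case (B) we have $t>n^{-1/p}$.

\smallskip
\emph{Case 1: $G$ is not reduced.} If there is a non-scalar abelian normal subgroup, decompose $\HH$ into its eigenspaces. Otherwise group the irreducible $E$-submodules according to the set of components that act non-trivially. Either way $\HH=\bigoplus_{i=1}^mx_i\HH_1$ with $x_i\in G$ and $1<m\le d$. The stabilizer $K$ of $\HH_1$ is irreducible on $\HH_1$ and contains $ZE$.

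Write $u=\sum x_ju_j$ and $v=\sum x_iv_i$. Apply induction, with parameter $n/m$, to each pair $u_j,v_i\in\HH_1$. This gives functions $h_{ij}$ on $K$, which we extend by zero. Put
\[h(g)=\sum_{i,j}h_{ij}(x_i^{-1}gx_j).\]
This function is adapted. For each $g$, the pairs $(i,j)$ with $x_i^{-1}gx_j\in K$ form a permutation, so $|f-h|\le\tau(n/m)\le\tau(n)$.

The terms of $h$ are mutually orthogonal. Those with the same $j$ have disjoint supports. Now consider terms with different $j$ under right translation. In the first decomposition they transform by different characters of the abelian normal subgroup. In the second, some component leaves one of them invariant and averages the other to zero. Hence
\[\E|h|^2\le\frac1m\sum_{i,j}C(n/m)^{\delta-1}\|u_j\|^2\|v_i\|^2\le Cn^{\delta-1}.\]

In the remaining cases $G$ is reduced, and we put $S=\{g:|f(g)|>t\}$.

\smallskip
\emph{Case 2: $F$ is transitive.} The group $G/Z$ is faithful on $G/HZ$. Its abelian transitive subgroup $V$ is regular and self-centralizing, so $E=1$. Also $V\ne1$, since otherwise $G$ is abelian and $e_H=1$. Each non-trivial character of $V$ determines a line in $L^2_0(G/HZ)$, so its $G$-orbit has size at least $n$. In particular $|V|>n$.

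Now $|f|^2$ is a matrix coefficient of unit vectors in the $G/Z$-module $\HH\otimes\HH^*$. Write $|f|^2=f_0+f_1$, where $f_0$ comes from the $V$-fixed vectors. By (F1),
\[f_0(g)=\E_{x\in F}|f(gx)|^2\le|V|^{-1/2}\le t^2/2.\]
All other constituents have degree at least $n$ by Clifford's theorem, so $\E|f_1|^2\le1/n$. Thus $S$ has density at most $4t^{-4}/n$, and $h=f1_S$ works.

\smallskip
\emph{Case 3: $F$ is intransitive.} By Proposition~\ref{p:cosets} there are cosets $x_1K_1,\dots,x_sK_s$ of deficient subgroups such that $\mathcal L=SR_0\setminus\bigcup_jx_jK_j$ has density at most $1/n$. In case (A), either $s=0$, or $s=1$ and $\mathcal L=\emptyset$. In case (B) we can arrange that $s\le n^{\delta/(2a)}$.

The index $m$ of $K_j$ is at least $n^{1/a}$. If $m\ge n$, let $h_j=f$ on $x_jK_j$. Otherwise define $h_j$ on $x_jK_j$ by applying induction to the parts of $u$ and $x_j^{-1}v$ in the irreducible $K_j$-summands of $\HH$. In both cases $|f-h_j|\le\tau(n/2)$ on the coset, and
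\[|G|^{-1}\sum_{g\in x_jK_j}|h_j(g)|^2\le Cn^{\delta-1}n^{-\delta/a}.\]
Moreover $|h_j|\le2$, and $h_j$ satisfies the conditions of adaptedness for $Z$ and for the components of $G$ in $K_j$.

Let $h'(g)=h_j(g)$ for the least $j$ with $g\in x_jK_j$, and $h'(g)=0$ if there is none. Let $h''=f1_{\mathcal L}$. Then $|f-h'-h''|\le\tau(n/2)$ everywhere, and
\[\E|h'+h''|^2\le sCn^{\delta-1}n^{-\delta/a}+|\mathcal L|/|G|\le Cn^{\delta-1}.\]
Let $\mathcal E_i$ denote averaging over right translation by $E_i$, and put
\[h=\Pi(h'+h''),\qquad\Pi=\prod_i(1-\mathcal E_i).\]
Then $h$ is adapted. It satisfies the mean square bound because $\Pi$ is an orthogonal projection. We must check that $\Pi$ changes values only slightly.

If $E_i\le R$, then $\mathcal E_ih'=0$. Let $E_i$ be one of the at most $a$ components in $N$. Each $x_jK_j$ either contains a given coset $gE_i$ or meets it in a proportion at most $1/P(T)$. So, outside a proportion $s/P(T)$ of $gE_i$, the function $h'$ agrees with $0$ or with a single $h_j$ of mean zero on $gE_i$. Hence $|\mathcal E_ih'|\le4s/P(T)$, and $|\Pi h'-h'|=O(n^{-1/(2a)})$.

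If $E_i\le R_0$, then $\mathcal E_ih''=0$. For any set $I$ of other components, (F1) and $|h''|\le|f|$ give $|(\prod_{i\in I}\mathcal E_i)h''|\le\prod_{i\in I}d(E_i)^{-1/2}$. So, by (F4),
\[|\Pi h''-h''|\le\prod_{E_i\not\le R_0}\big(1+d(E_i)^{-1/2}\big)-1=O(n^{-\delta_0/4}\log n).\]
The two errors total at most $n^{-2\gamma}$. By the choice of $C$, this is less than $\theta(2^\gamma-1)n^{-\gamma}=\tau(n)-\tau(n/2)$.
\end{proof}

\subsection{Proofs of the main bounds}
Return to an arbitrary transitive action, and decompose $L^2_0(\Omega)$ into irreducible modules. For unit vectors $u,v\in L^2_0(\Omega)$, Proposition~\ref{p:ind} gives $h$ with
\begin{equation}\label{e:dec}\|f-h\|_\infty\le t+\theta,\qquad\E|h|^2\le Ce_H^{\delta-1}.\end{equation}
Note also that $\ip{X*u,v}=\sum_gX(g)f(g)$.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
By case (A) of \eqref{e:dec}, any such coefficient exceeds $1-\theta_0/2$ in modulus on at most $C'|G|/e_H$ elements, where $C'=4C/\theta_0^2$. Put $j=\lceil3C'\rceil$ and $\epsilon=\theta_0/(10j^2)$.

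Suppose that $S=\{g:|f(g)|>1-\epsilon\}$ has more than $|G|/e_H$ elements, and put $D=S^{-1}S$. By (F5), $|\ip{gu,u}|>1-\theta_0/2$ on $D^j$. So $|D^j|\le C'|G|/e_H<j|D|/3$, and by (F6) the set $K=D^j$ is a subgroup.

Average the orthogonal projections onto the lines $\mathbb Cgu$ over $g\in K$. The result is a positive operator $\varrho$ of trace $1$ which commutes with $K$, and $\ip{\varrho u,u}>1/2$. Its top eigenspace is therefore a $K$-invariant line in $L^2_0(\Omega)$. Since $|K|\ge|S|>|G|/e_H$, this contradicts the definition of $e_H$.

Thus $|S|\le|G|/e_H$. The convolution bound follows from $|f|\le1-\epsilon+\epsilon1_S$ and Cauchy--Schwarz. For equality, take $K$ of index $e_H$ with a unit eigenvector $u\in L^2_0(\Omega)$ affording a character $\lambda$. Put $v=Y=u$ and $X=\bar\lambda1_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
We have $X*Y-U_\Omega=(X-U_G)*(Y-U_\Omega)$ and $\|X-U_G\|_1\le2$. Put $\xi=(|G|/e_H^{1-\delta})^{1/2}\|X-U_G\|$. Case (B) of \eqref{e:dec} gives
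\[\|X*Y-U_\Omega\|\le(4t+t^{-p/2}\xi)\,\|Y-U_\Omega\|\qquad(0<t\le1/2).\]
Take $c_\delta=2/(p+2)$ and $t=\xi^{c_\delta}$. If this value is $0$ or exceeds $1/2$, the theorem is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:jordan}]
Take $u,v$ in an irreducible submodule of degree $d_H$, so that $\E|f|^2=1/d_H$. Use \eqref{e:dec} with $\delta=1/2$ and $t=d_H^{-1/2}/4$. We get $4t\le2t+t^{-p/2}e_H^{-1/4}$, which bounds $e_H$ polynomially in $d_H$.
\end{proof}

\section{Large sets grow}\label{s:grow}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
(1) Let $X$ and $Y$ be uniform on $S$ and $\Gamma$. By Cauchy--Schwarz and Theorem~\ref{t:power},
\[\frac1{|S(\Gamma)|}\le\|X*Y\|^2\le\frac1{|\Omega|}+\frac{25k^{-c_\delta}}{|\Gamma|}.\]

(2) Put $\alpha=\min\{1,e_H|S|/|G|\}$, $j=\lfloor3/\alpha\rfloor+1\le4/\alpha$ and $D=S^{-1}S$. Suppose that $|S(\Gamma)|=(1+\eta)|\Gamma|$ with $\eta<\epsilon\alpha/8$. Then $|g\Gamma\setminus\Gamma|\le j\eta|\Gamma|$ for $g\in D^j$. The function $u=1_\Gamma-|\Gamma|/|\Omega|$ has $\|u\|^2\ge|\Gamma|/2$, so
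\[\ip{gu,u}=\|u\|^2-|g\Gamma\setminus\Gamma|>(1-\epsilon)\|u\|^2\qquad(g\in D^j).\]
Theorem~\ref{t:exact} gives $|D^j|\le|G|/e_H<j|D|/3$, so $D^j=\ip D$ by (F6). But $\ip{gu,u}$ has mean zero on a transitive subgroup, a contradiction.

(3) Let $K$ have index $e_H$, with $[K,K]$ intransitive. If $K$ is intransitive, take $S=K$ and let $\Gamma$ be a smallest orbit. Otherwise $K$ permutes the orbits of $[K,K]$ as a non-trivial regular abelian group. So, for some prime $\ell$, there is a $K$-equivariant map from $\Omega$ onto $\mathbb Z/\ell$, on which $K$ acts by translations. Let $S\subseteq K$ consist of the elements that translate by one of $0,\dots,\lfloor\alpha\ell\rfloor$. Let $\Gamma$ be the preimage of $\{1,\dots,\lfloor\ell/2\rfloor\}$. Then $|S|\ge\alpha|K|$, and $|S(\Gamma)|\le(1+3\alpha)|\Gamma|$ because $\lfloor\ell/2\rfloor\ge\ell/3$.
\end{proof}

\section{Further work}

We have not proved Theorem~\ref{t:power} with $\delta=0$. It would follow, with other constants, from a bound $\E_g|\ip{gu,v}|^p=O(1/e_H)$ for some absolute $p$. Our only loss is the number of cosets in Proposition~\ref{p:cosets}(2). It would also be interesting to find an explicit value of $\epsilon$, and to decide whether $e_H=O(d_H^2)$ for all actions.

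\end{document}
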